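\documentclass[a4paper,12pt]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thechapter}{\Roman{chapter}}
\renewcommand{\thesection}{\thechapter.\arabic{section}}
\numberwithin{equation}{chapter}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

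\begin{document}
\title{On torsion functoriality modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Treumann and Venkatesh used Smith theory to transfer mod $p$ Hecke eigenclasses between locally symmetric spaces. We construct transfers of this kind modulo every power $p^m$, over every number field, and with no nilpotent ideal. They arise from elements of order $p$ which have $p^{m-1}$-th roots in a factor of their centralizer.

There are three applications. Hecke eigenvalues on $\GL_n$ of arbitrary level at $p$, with trivial central character at $p$, reappear modulo $p^m$ on a larger $\GL_N$, at level prime to $p$ and with trivial coefficients. For odd $p$, the cohomology modulo $p^m$ of any special orthogonal group embeds into that of one which is quasi-split at infinity. Finally, $p$-adic Hecke characters of a field such as $\Q(\sqrt[3]{2})$ can be induced modulo $p^m$, after tensoring with a sum of cyclotomic characters.
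\end{abstract}

\maketitle
\tableofcontents

\chapter{Introduction}

Our subject is Langlands functoriality for cohomology classes with coefficients in $\Z/p^m\Z$. Let $F$ be a number field and $G$ a connected reductive group over $F$. For a compact open subgroup $K\subset G(\A_{F,f})$, put
\[
X_K=G(F)\backslash[D\times G(\A_{F,f})/K],\qquad D=G(F\otimes\R)/K_\infty ,
\]
where $K_\infty$ is maximal compact. We treat $X_K$ as an orbifold, as in \cite[Section V.4]{Sch}, so its cohomology is the group cohomology of arithmetic subgroups of $G(F)$. If $G=\GL_n$ and $K$ is unramified at $v$, let $T_{v,j}$ be the Hecke operator which sums over sublattices with quotient $(\OO_v/\varpi_v)^j$. Write $q_v$ for the size of the residue field, and set
\[
P_v^{(n)}(X)=\sum_{j=0}^n(-1)^jq_v^{j(j-1)/2}\,T_{v,j}X^j .
\]
The guiding problem is the following integral form of a conjecture of Ash \cite{Ash92}.

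\begin{conj}\label{Conj}
Let $G=\GL_n$. There is a continuous $n$-dimensional determinant of $\mathrm{Gal}(\overline F/F)$, with characteristic polynomial $P_v^{(n)}$ at almost all $v$, and with values in the Hecke algebra of $H^i(X_K,\Z/p^m\Z)$ modulo a nilpotent ideal whose exponent is independent of $m$.
\end{conj}

Scholze \cite{Sch} proved this for totally real and CM fields; see \cite{NT}, \cite{Hev}, \cite{AHTW} for refinements. The proof begins with a transfer: torsion classes on $\GL_n$ are moved to a Shimura variety through its boundary. To treat other fields and groups in the same way, one needs other transfers of torsion classes. The main general source is the theorem of Treumann and Venkatesh \cite{TV}, which lifts mod $p$ eigenclasses from the fixed group of an automorphism of order $p$. It rests on the Brauer homomorphism, which is multiplicative only modulo $p$, and its authors caution against expecting a direct lift to characteristic $0$, cf. \cite[Section 1.3]{TV}. Later developments such as \cite{Feng} also use coefficients of characteristic $p$.

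We show that a part of this theory exists modulo every power of $p$. Throughout, $\Lambda$ is a commutative ring with $p^m\Lambda=0$. A level $\prod_vK_v$ is called \emph{sufficiently small} if one of its factors is torsion-free.

\begin{thm}\label{MainGeneral}
Let $C\subset G(F)$ be a subgroup isomorphic to $(\Z/p^m\Z)^r$, and let $H$ be the centralizer of its $p$-torsion subgroup $C[p]$. Assume that $H$ is connected, and that $H=H_1\times H_2$ with $C\subset H_2(F)$.
\begin{enumerate}
\item[(i)] For almost all $v$, the formula
\[
f^\flat(h_1)=\sum_{h_2\in H_2(F_v)/H_2(\OO_v)}f(h_1h_2)
\]
defines a ring homomorphism from the spherical Hecke algebra of $G(F_v)$ to that of $H_1(F_v)$, both taken with coefficients in $\Z/p^m\Z$.
\item[(ii)] For every sufficiently small level $K_1$ for $H_1$, there are a level $K$ for $G$ and a $\Lambda$-linear injection
\[
\Phi:H^*(X_{K_1},\Lambda)\hookrightarrow H^*(X_K,\Lambda)
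\]
such that $f\,\Phi(x)=\Phi(f^\flat x)$ at almost all places.
\end{enumerate}
\end{thm}

When $m=r=1$, the map $f\mapsto f^\flat$ is the Brauer homomorphism of \cite{TV}, followed by the trivial representation of $H_2$.

Our first application uses a version of the construction which keeps track of the level. We state it here over $\Q$; Theorem \ref{LevelGeneral} treats all number fields, tame levels and primes. Let $K(s)\subset\GL_n(\widehat\Z)$ be the group of matrices which are scalar modulo $p^s$.

\begin{thm}\label{MainLevel}
Assume that $p\nmid 2n$ and $m\geq2$. For every sufficiently large $s$ there are an integer $N$ and an injection
\[
H^*(X_{K(s)},\Z/p^m\Z)\hookrightarrow H^*(\GL_N(\Z),\Z/p^m\Z)^{\oplus N!}
\]
which commutes with $T_{\ell,1},\ldots,T_{\ell,n}$ for all primes $\ell\neq p$.
\end{thm}

Thus the Hecke eigenvalues in the completed cohomology of the tower $X_{K(s)}$ are $p$-adic limits of eigenvalues of level one and trivial coefficients. For instance, for every odd $p$ and every $m\geq 2$, some $H^i(\GL_N(\Z),\Z/p^m\Z)$ contains an eigenclass of order $p^m$ on which $T_{\ell,1}$ acts by $\tau(\ell)/\ell^5$ for all $\ell\neq p$, where $\tau$ is Ramanujan's function. The degree $i$ has to be allowed to grow: in a fixed degree, the Hecke action becomes trivial for large $N$ by Calegari and Emerton \cite{CE}.

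The second application moves torsion classes between real forms.

\begin{thm}\label{MainOrth}
Let $p$ be odd, and let $V$ be a nondegenerate quadratic space of dimension $n\geq3$ over $F$. There is a quadratic space $W$, of some dimension $2k$, such that $\SO(V\oplus W)$ is quasi-split at every archimedean place and the following holds. The cohomology of $\SO(V)$ with coefficients in $\Lambda$, at any sufficiently small level, embeds into that of $\SO(V\oplus W)$ at some level. The embedding is equivariant, at almost all $v$, for the map of Hecke algebras dual to the map of Satake parameters
\[
t\longmapsto t\oplus\bigoplus_{i=0}^{k-1}\big(q_v^{\,n/2+i}\oplus q_v^{-n/2-i}\big).
\]
\end{thm}

These are the parameters which appear in a tower of theta lifts, cf. \cite{Ral}. For split $W$ they are Eisenstein. Our $W$ is in general not split, since it has to compensate the signatures of $V$.

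The third application concerns fields which need not be totally real or CM. Let $\chi_p$ be the cyclotomic character. We normalize Frobenius elements so that $\chi_p(\mathrm{Frob}_v)=q_v$, and match them with uniformizers.

\begin{thm}\label{MainInd}
Assume that $F$ contains no primitive $p$-th root of unity. Let $F'=F(\sqrt[p]{a})$, where $a\in F^\times$ is not a $p$-th power, and put $k=p^{m-1}$. Let $\psi:F'^\times\backslash\A_{F',f}^\times\to\Lambda^\times$ be a character with open kernel such that $\psi^k$ is trivial on $\A_{F,f}^\times$. Then the representation
\[
\mathrm{Ind}_{F'}^F\psi\otimes\big(1\oplus\chi_p\oplus\cdots\oplus\chi_p^{k-1}\big)
\]
is attached to a Hecke eigenclass for $\PGL_{p^m}/F$ which generates a free $\Lambda$-module of rank one.
\end{thm}

If $q_v\not\equiv1\bmod p$, then $1+q_v+\cdots+q_v^{k-1}$ is a $p$-adic unit. The eigenvalue of $T_{v,1}$ then determines the value of $\psi$ at the degree one place above $v$, and not just its reduction modulo $p$.

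These results fall short of the goal which led to them, and they are narrower in scope than \cite{Sch}. The goal was an induction theorem modulo $p^m$ for all classes on $\GL_n/F'$, as a route to Conjecture \ref{Conj} over $F'$. We obtain it only for characters, and we prove no new case of the conjecture; see Remark \ref{Limit}. Also, the target group grows with $m$, and our classes come from its finite subgroups. In particular, we make no claim in characteristic $0$, or about torsion-free levels on the target.

The proofs have two ingredients. Put $E=C[p]$. The first is the localization theorem of equivariant cohomology, cf. \cite{Qu}. Up to multiplication by an Euler class, a class on the $E$-fixed locus extends to the whole space, and a Hecke correspondence acts on it through its $E$-fixed points. This is true with any coefficients. Normally it gives information only modulo $p$, because a power of the Euler class is killed by $p$. The second ingredient is the group $C$, on which all powers of the Euler class have order $p^m$. Classes pulled back from $H_1$ form a Hecke submodule, and this submodule is detected on the $C$-fixed locus. For Theorem \ref{MainLevel} we also borrow from \cite{Qu} the device of passing to a flag bundle, and we build a lattice whose $E$-equivariant automorphisms satisfy a deep congruence condition.

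The study of Hecke operators through finite subgroups of $\GL_n(\Z)$ goes back to Ash \cite{Ash92}, who also brought Smith theory into the subject \cite{Ash03}; see \cite{AGM} for related conjectures on Farrell cohomology. For $m=1$, our arguments are variants of those in \cite{Ash03} and \cite{TV}. What is new is the case $m>1$.

Chapter \ref{ChPrelim} contains the localization statement. Theorems \ref{MainGeneral} and \ref{MainOrth} are proved in Chapter \ref{ChTransfer}, and Theorems \ref{MainLevel} and \ref{MainInd} in Chapter \ref{ChGL}.

\chapter{Preliminaries}\label{ChPrelim}

The main result of this chapter is Proposition \ref{Localization}, which extends classes from a fixed locus compatibly with Hecke operators. Lemma \ref{Kunneth} will show that nothing is lost in the process. Equivariant cohomology always means the cohomology of the Borel construction.

\section{Euler classes}

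\begin{lem}\label{Kill}
Let $\T$ be a compact abelian Lie group, $E\subset\T$ a finite subgroup, and $b,d\geq1$ integers. There is a class $e_1\in H^*(B\T,\Z)$, which is a product of first Chern classes of characters nontrivial on $E$, with the following property. If $U$ is a smooth $\T$-manifold of dimension at most $d$ whose stabilizers are all killed by $b$, then $e_1$ annihilates $H^*_\T(U,U^E;\Lambda)$.
\end{lem}

\begin{proof}
The group $\T[b]$ is finite. For each subgroup $A\subset\T[b]$ which does not contain $E$, choose a character $\chi_A$ of $\T/A$ which is nontrivial on $E$. Let $e_0=\prod_Ac_1(\chi_A)$.

By \cite{Ill}, a smooth $\T$-manifold of dimension at most $d$ is a $\T$-CW complex with cells $\T/A\times D^j$, $j\leq d$. Since $\T$ is abelian, $U^E$ is the subcomplex formed by the cells with $A\supset E$. Filter the pair $(U,U^E)$ by skeleta. The equivariant cohomology of each of the $d+1$ layers is a product of groups $H^{*-j}(BA,\Lambda)$ with $A\not\supset E$, so it is killed by $e_0$. Hence $e_1=e_0^{d+1}$ works.
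\end{proof}

In the next two lemmas, $C\cong(\Z/p^m\Z)^r$ and $E=C[p]$.

\begin{lem}\label{Kunneth}
For every space $Y$, the cross product gives an isomorphism
\[
H^*(Y,\Lambda)\otimes_{\Z/p^m\Z}H^*(BC,\Z/p^m\Z)\cong H^*(Y\times BC,\Lambda).
\]
If $e\in H^*(BC,\Z)$ is a product of first Chern classes of characters nontrivial on $E$, then $x\mapsto x\times e$ is injective on $H^*(Y,\Lambda)$.
\end{lem}

\begin{proof}
Take for $BC$ a product of infinite lens spaces. Its cellular cochain complex is finite free in each degree, and its differentials are divisible by $p^m$. This gives the isomorphism, and shows that $H^j(BC,\Z/p^m\Z)$ is free over $\Z/p^m\Z$, with reduction $H^j(BC,\F_p)$.

The first Chern classes of the $r$ coordinate characters generate a polynomial subring of $H^*(BC,\F_p)$. A character which is nontrivial on $E$ is not a $p$-th power, so its Chern class is a nonzero linear form in this ring. Therefore $e$ is nonzero modulo $p$, and so is part of a basis of $H^*(BC,\Z/p^m\Z)$.
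\end{proof}

\begin{lem}\label{Orbits}
Let $C$ act on a set $Z$, and let $f:Z\to\Z$ be invariant and finitely supported. Then
\[
\sum_{z\in Z}f(z)\equiv\sum_{z\in Z^E}f(z)\mod p^m .
\]
\end{lem}

\begin{proof}
If the stabilizer $A$ of $z$ does not contain $E$, there is $c\in C$ with $c^{p^{m-1}}\notin A$. Then $c$ has order $p^m$ in $C/A$, so $p^m$ divides the size of the orbit of $z$.
\end{proof}

\section{Hecke operators and fixed points}

Let $\Gamma$ be a discrete group and $\T$ a compact abelian Lie group. Let $\Omega$ be a space with a left $\Gamma$-action and a commuting right $\T$-action, so that $(\gamma,t)$ acts by $\omega\mapsto\gamma\omega t^{-1}$. Let $\LL$ be a $\Gamma$-set. Then $H^*_{\Gamma\times\T}(\Omega\times\LL,\Lambda)$ is computed by the complex of $\Gamma$-equivariant maps $x$ from $\LL$ to the singular cochains of $(E\Gamma\times E\T\times\Omega)/\T$. A $\Gamma$-invariant function $f:\LL\times\LL\to\Z$, with each $f(l,\cdot)$ finitely supported, acts by
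\[
(fx)(l)=\sum_{l'}f(l,l')\,x(l').
\]
This action commutes with pullback in $\Omega$, and with multiplication by $H^*(B\T,\Z)$. We record one more consequence of the formula. Let $\pr:\LL\to\LL_1$ be equivariant along a homomorphism $\Gamma\to\Gamma_1$, so that we have
\[
\pr^*:H^*_{\Gamma_1}(\LL_1,\Lambda)\to H^*_{\Gamma\times\T}(\Omega\times\LL,\Lambda).
\]
If $f_1$ is a function of the same kind on $\LL_1\times\LL_1$, then
\begin{equation}\label{Push}
\sum_{\pr(l')=l_1'}f(l,l')=f_1(\pr(l),l_1')\ \text{ for all }l,l_1'
\quad\Longrightarrow\quad f\circ\pr^*=\pr^*\circ f_1 .
\end{equation}

Now let $S$ be a finite set of finite places of $F$, containing those above $p$, and write $F_S=\prod_{v\in S}F_v$. Fix a level $K^S=\prod_{v\notin S}K_v$ outside $S$, and put
\[
\LL=G(\A_{F,f}^S)/K^S,\qquad\LL_v=G(F_v)/K_v,
\]
with base points $o$. The Hecke algebra $\HH_G$ consists of the $G(\A^S_{F,f})$-invariant functions $f$ as above, and $f(o,go)$ is the usual bi-invariant function $f(g)$. As $D$ is contractible,
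\[
H^*(X_{K_SK^S},\Lambda)=H^*_{G(F)}\big(G(F_S)/K_S\times\LL,\Lambda\big),
\]
and we recover the usual Hecke action.

For the proposition, assume that $\Omega$ is a smooth manifold on which $G(F)\times\T$ acts smoothly, that $\T$ acts freely on $\Omega$, and that $G(F)$ acts freely and properly discontinuously on $\Omega\times\LL$. Let $E\subset G(F)$ be a finite subgroup, also embedded in $\T$, and let $H(F)$ be its centralizer in $G(F)$. Let $\Omega_0$ be an open and closed, $H(F)\times\T$-stable subset of
\[
\Omega_E=\{\omega\in\Omega\mid\epsilon\omega=\omega\epsilon\text{ for all }\epsilon\in E\}.
\]
For $f\in\HH_G$, let $f^E$ be the restriction of $f$ to $\LL^E\times\LL^E$.

\begin{prop}\label{Localization}
There are a class $e\in H^*(B\T,\Z)$, which is a product of first Chern classes of characters nontrivial on $E$, and a $\Lambda$-linear map
\[
\varphi:H^*_{H(F)\times\T}(\Omega_0\times\LL^E,\Lambda)\to H^*_{G(F)\times\T}(\Omega\times\LL,\Lambda)
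\]
with the following properties. The restriction of $\varphi(y)$ to $\Omega_0\times\LL^E$ is $ey$, and $f\,\varphi(y)=\varphi(f^Ey)$ for all $f\in\HH_G$.
\end{prop}

\begin{proof}
Consider the $\T$-manifold $M=G(F)\backslash(\Omega\times\LL)$. If $t\in\T$ fixes the point $[\omega,l]$, there is a unique $\gamma_t\in G(F)$ with $\gamma_t\omega=\omega t$ and $\gamma_tl=l$. The map $t\mapsto\gamma_t$ is a homomorphism. It is injective because $\T$ acts freely on $\Omega$, and its image is finite because $\omega\T$ is compact. Finite subgroups of $G(F)$ have bounded order, by Minkowski's theorem. So one integer $b$ kills all stabilizers in $M$. Let $e_1$ be the class of Lemma \ref{Kill} for this $b$ and $d=\dim M$.

The preimage of $M^E$ in $\Omega\times\LL$ is the disjoint union, over all homomorphisms $\gamma:E\to G(F)$, of the closed sets
\[
Z_\gamma=\{(\omega,l)\mid\gamma(\epsilon)\omega=\omega\epsilon,\ \gamma(\epsilon)l=l\text{ for all }\epsilon\in E\}.
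\]
This family is locally finite, and $G(F)$ permutes it by conjugation. The given inclusion of $E$ corresponds to $\Omega_E\times\LL^E$, and has stabilizer $H(F)$. Hence
\[
M_0=H(F)\backslash(\Omega_0\times\LL^E)
\]
is open and closed in $M^E$. We extend classes from $M_0$ to $M^E$ by zero.

By Lemma \ref{Kill}, $e_1$ kills the kernel and the cokernel of
\[
\mathrm{res}:H^*_\T(M,\Lambda)\to H^*_\T(M^E,\Lambda).
\]
Given $y\in H^*_\T(M_0,\Lambda)$, choose $\widetilde y$ with $\mathrm{res}\,\widetilde y=e_1y$, and set $\varphi(y)=e_1^2\,\widetilde y$. This does not depend on the choice, and it restricts to $ey$ with $e=e_1^3$.

To check equivariance, we may take $f$ to be the characteristic function of an orbit $R\subset\LL\times\LL$. It acts as $\pi_{1*}\pi_2^*$, for the two $\T$-equivariant finite coverings
\[
\pi_1,\pi_2:M_R=G(F)\backslash(\Omega\times R)\to M .
\]
The group $E$ acts on $\pi_1^{-1}(M^E)$ by covering transformations over $M^E$. Its fixed locus is therefore open and closed, and
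\[
\pi_1^{-1}(M^E)=M_R^E\sqcup U,\qquad U^E=\emptyset .
\]
Lemma \ref{Kill} applies to $U$, so $e_1$ kills $H^*_\T(U,\Lambda)$. Transfer commutes with base change. Thus, writing $f^{\mathrm{fix}}$ for the operator defined by the correspondence $M_R^E$ on $M^E$, we get
\[
e_1\,\mathrm{res}(fx)=e_1\,f^{\mathrm{fix}}(\mathrm{res}\,x)\qquad\text{for all }x\in H^*_\T(M,\Lambda).
\]
The two projections of a point of $M_R^E$ have the same $\omega$ and the same homomorphism $\gamma$. So $f^{\mathrm{fix}}$ respects the decomposition of $M^E$ into $M_0$ and its complement, and on $M_0$ it equals $f^E$. It follows that $e_1\big(f\widetilde y-\widetilde{f^Ey}\big)$ lies in the kernel of $\mathrm{res}$. Multiplying once more by $e_1$ gives $f\,\varphi(y)=\varphi(f^Ey)$.
\end{proof}

\begin{rem}
The map $f\mapsto f^E$ is not a ring homomorphism modulo $p^m$, and the proposition does not need it to be one. We will only use it on submodules where $f^E$ can be computed directly.
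\end{rem}

In all applications, $\Omega_0$ has a factor $D^E$. This is a nonempty convex subset of the nonpositively curved space $D$. It is thus contractible, and we drop it when computing cohomology.

\chapter{The transfer modulo $p^m$}\label{ChTransfer}

Let $G$, $C$ and $H=H_1\times H_2$ be as in Theorem \ref{MainGeneral}, and let $E=C[p]$. We first prove the local part of the theorem, then the global part, and finally specialize to orthogonal groups.

\section{The Brauer homomorphism}

For $S$ large, these groups and inclusions extend to reductive group schemes over the $S$-integers. For $v\notin S$, put $K_v=G(\OO_v)$, which contains $C$.

\begin{lem}\label{FixedCosets}
For almost all $v$, one has $\LL_v^E=H(F_v)/H(\OO_v)$.
\end{lem}

\begin{proof}
Let $\epsilon\in G(F)^r$ be a tuple of generators of $E$. The orbit $Y\subset G^r$ of $\epsilon$ under simultaneous conjugation is closed, since $\epsilon$ generates a reductive subgroup, cf. \cite{Ri}. After enlarging $S$, we may assume that $Y$ extends to a closed subscheme of $G^r$, and that $g\mapsto g^{-1}\epsilon g$ is an $H$-torsor $G\to Y$.

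If $gK_v$ is fixed by $E$, then $g^{-1}\epsilon g$ lies in $Y(F_v)\cap G(\OO_v)^r=Y(\OO_v)$. As $H$ is smooth with connected fibres, Lang's theorem and Hensel's lemma give $g_0\in K_v$ with $g_0^{-1}\epsilon g_0=g^{-1}\epsilon g$. Then $g\in H(F_v)g_0$. The other inclusion is clear.
\end{proof}

Enlarge $S$ so that the lemma holds outside $S$. We get a projection
\[
\pr:\LL_v^E\to H_1(F_v)/H_1(\OO_v).
\]
By the definition of $f^\flat$ and invariance under $H(F_v)$,
\begin{equation}\label{Flat}
f^\flat(\pr(l),l_1')=\sum_{l'\in\LL_v^E,\ \pr(l')=l_1'}f(l,l')\qquad\text{for }l\in\LL_v^E .
\end{equation}

\begin{proof}[Proof of Theorem \ref{MainGeneral} (i)]
The map is additive and preserves the unit. For two Hecke operators $f$ and $f'$,
\[
(f*f')^\flat(o,l_1')=\sum_{l\in\LL_v}f(o,l)\sum_{l'\in\LL_v^E,\ \pr(l')=l_1'}f'(l,l').
\]
The group $C$ fixes $o$. It also preserves the fibres of $\pr$, since $C\subset H_2(F)$. So the summand is a $C$-invariant function of $l$. By Lemma \ref{Orbits}, we may restrict the outer sum to $l\in\LL_v^E$ without changing it modulo $p^m$. By \eqref{Flat}, the restricted sum is $(f^\flat*f'^\flat)(o,l_1')$.
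\end{proof}

\section{The map on cohomology}

\begin{proof}[Proof of Theorem \ref{MainGeneral} (ii)]
Enlarge $S$ so that $K_{1,v}=H_1(\OO_v)$ outside $S$, and so that $K_{1,v_0}$ is torsion-free for some $v_0\in S$. For $v\in S$, choose a compact open subgroup $K_v'\subset G(F_v)$ normalized by the compact group $K_{1,v}\times C$, and put $K_v=K_{1,v}K_v'$. If the $K_v'$ are small enough, then the projection of $K_v\cap H(F_v)$ to $H_1(F_v)$ is $K_{1,v}$, and $K_{v_0}$ is torsion-free. For the last point, note that the nontrivial torsion elements of a compact subgroup of $G(F_{v_0})$ form a compact set, which here misses $K_{1,v_0}$.

Apply Proposition \ref{Localization} with $\T=C$ and
\[
\Omega=D\times G(F_S)/K_S,\qquad\Omega_0=D^E\times H(F_S)K_S/K_S,
\]
where $C$ acts by right translation on the second factor. The actions are free as required, because $K_{v_0}$ is torsion-free. The target of $\varphi$ is $H^*(X_K,\Lambda)$, for the level $K=(K_SC)K^S$. By Lemma \ref{FixedCosets}, its source is
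\[
H^*_{H(F)\times C}\big(H(\A_{F,f})/K_H,\Lambda\big),\qquad K_H=K_SK^S\cap H(\A_{F,f}),
\]
where $C$ acts by right translation at the places in $S$. Consider the maps
\[
H_1(\A_{F,f})/K_1\xrightarrow{\ i\ }H(\A_{F,f})/K_H\xrightarrow{\ \pr\ }H_1(\A_{F,f})/K_1 .
\]
The second is equivariant along the projection $H(F)\times C\to H_1(F)$. Set $\Phi=\varphi\circ\pr^*$. By \eqref{Push} and \eqref{Flat}, we have $f\,\Phi(x)=\Phi(f^\flat x)$.

The map $i$ is equivariant along
\[
H_1(F)\times C\to H(F)\times C,\qquad(\gamma,c)\mapsto(\gamma c,c),
\]
if $C$ acts trivially on its source. Indeed, $c$ commutes with $H_1$, and lies in $K_v$ for $v\notin S$. Pulling back $\Phi(x)$ along $i$ therefore gives
\[
x\times e\in H^*(X_{K_1}\times BC,\Lambda).
\]
By Lemma \ref{Kunneth}, this vanishes only if $x=0$.
\end{proof}

\section{Orthogonal groups}

\begin{proof}[Proof of Theorem \ref{MainOrth}]
Let $\zeta$ be a primitive $p^m$-th root of unity, let $B=F\otimes_\Q\Q(\zeta)$, and let $B^+\subset B$ be the subalgebra fixed by $\zeta\mapsto\bar\zeta=\zeta^{-1}$. Take $W=B^{2u}$, with the form
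\[
\sum_{i=1}^{2u}\mathrm{tr}_{B/F}(b_ix_i\bar y_i),\qquad b_i\in(B^+)^\times .
\]
It has dimension $2k$, where $k=u(p-1)p^{m-1}$ is even. Changing $b_i$ multiplies the determinant of the $i$-th summand by a square. So $\det W$ is a square, and $W$ is split at almost all places.

At a real place of $F$, the space $W$ is a sum of $k$ definite planes, whose signs are those of the $b_i$ at the real places of $B^+$. By weak approximation, all these signs can be prescribed. So the signature of $W$ (positive minus negative) can be any multiple of $4$ between $-2k$ and $2k$, independently at each real place. For $u$ large, we can make the signature of $V\oplus W$ at most $2$ in absolute value everywhere. Then $G=\SO(V\oplus W)$ is quasi-split at infinity.

Let $C=\langle\zeta\rangle$ act trivially on $V$ and by multiplication on $W$. As $W^E=0$, the centralizer of $E$ is $\SO(V)\times H_2$. Here $H_2$ is the restriction of scalars of the unitary group of $W$, regarded as a hermitian module over $F\otimes\Q(\zeta_p)$; in particular it is connected. So Theorem \ref{MainGeneral} applies, and it remains to compute $f^\flat$.

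For almost all $v$, the set $\LL_v$ consists of the self-dual lattices in $V_v\oplus W_v$. The base lattice decomposes as $o_V\oplus o_Y\oplus o_{Y'}$, for complementary Lagrangian subspaces $Y,Y'\subset W_v$. For $l\in\LL_v$, let
\[
\pr_Y(l)=(l\cap Y^\perp)/(l\cap Y)\subset Y^\perp/Y=V_v .
\]
For a self-dual lattice $l_1\subset V_v$, put
\[
f^Y(l_1)=\sum_{\pr_Y(l)=l_1}f(o,l),\qquad f^\oplus(l_1)=\sum_{l_W}f(o,l_1\oplus l_W),
\]
where $l_W$ runs over all self-dual lattices in $W_v$. The map $f\mapsto f^Y$ is dual to unnormalized parabolic induction from $\GL(Y)\times\SO(V_v)$, with the trivial representation on $\GL(Y)$. The modulus character is $|\det|^{n+k-1}$, so this is the map on Satake parameters displayed in the theorem.

Lemma \ref{Orbits}, applied to the action of $C$ on the lattices $l_W$, gives $f^\flat\equiv f^\oplus\bmod p^m$. To compare $f^\oplus$ with $f^Y$, we use a second cyclic group, defined only locally. Identify $o_Y$ with $\OO_v\otimes\Z[\zeta]^u$. Let $C'\subset K_v$ be generated by the element acting by $\zeta$ on $Y$, contragrediently on $Y'$, and trivially on $V_v$. Then $C'$ preserves the index sets of both sums. A lattice fixed by $C'[p]$ splits along $V_v\oplus W_v$, because $v\nmid p$ and $V_v$ is the space of invariants. Also $\pr_Y(l_1\oplus l_W)=l_1$. So the two index sets have the same $C'[p]$-fixed points, and Lemma \ref{Orbits} gives $f^\oplus\equiv f^Y\bmod p^m$.
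\end{proof}

\chapter{General linear groups}\label{ChGL}

In the previous chapter, $\T$ was a finite group acting through an auxiliary level structure. For $\GL_N$ we can use a compact torus instead, and then no auxiliary level is needed. We carry this out in the first two sections. The third proves Theorem \ref{MainInd}. We will use the Gaussian binomial coefficients, and the identities
\begin{equation}\label{Gauss}
\prod_{i=0}^{k-1}(1-q^iX)=\sum_{r=0}^k(-1)^rq^{r(r-1)/2}\qb{k}{r}_qX^r,
\end{equation}
\begin{equation}\label{Absorb}
(q^r-1)\qb{k}{r}_q=(q^k-1)\qb{k-1}{r-1}_q .
\end{equation}

\section{A lattice}

Fix $n,s\geq1$, and put
\[
k=(n+1)\,p^{(m-1)s}(p^s-1),\qquad N=n+k .
\]
Note that $(p-1)p^{m-1}$ divides $k$.

\begin{lem}\label{Lattice}
Let $C=(\Z/p^m\Z)^{s(n+1)}$ and $E=C[p]$, and let $C$ act trivially on $V=F^n$. There are a $k$-dimensional representation $W$ of $C$ over $F$ with $W^E=0$, and a $C$-stable $\OO_F$-lattice $L\subset V\oplus W$, such that for each $v\mid p$ the following hold.
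\begin{enumerate}
\item[(i)] If $g\in\GL_n(\OO_v)$ and $g\equiv1\bmod p^s$, then $g\oplus1$ preserves $L_v$.
\item[(ii)] If $g\oplus h$ commutes with $E$ and preserves $L_v$, then $g$ lies in $\GL_n(\OO_v)$ and is scalar modulo $p^s$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct $W$ and $L$ over $\Q$ and $\Z$, and then extend scalars. Let $C_0=(\Z/p^m\Z)^s$ and $E_0=C_0[p]$. Let $W_0$ be the quotient of $\Q[C_0]$ by its $E_0$-invariants; it has dimension $p^{ms}-p^{(m-1)s}$. Let $\deg:\Z[C_0]\to\Z$ be the augmentation, and define
\[
L'=\{(p^{-s}\deg y,\ \bar y)\mid y\in\Z[C_0]\}\subset\Q\oplus W_0 .
\]
The projection of $L'$ to $\Q$ is $p^{-s}\Z$. On the other hand, $\bar y=0$ exactly when $y$ is a multiple of $\sum_{\epsilon\in E_0}\epsilon$, which has degree $p^s$. Hence $L'\cap\Q=\Z$.

Put $C=C_0^{n+1}$ and $W=\bigoplus_{i=0}^nW^{(i)}$, where $W^{(i)}$ is a copy of $W_0$ on which $C$ acts through its $i$-th factor. Let $a_1,\ldots,a_n$ be the standard basis of $\Z^n$, and $a_0=a_1+\cdots+a_n$. Let $L^{(i)}\subset\Q a_i\oplus W^{(i)}$ be the corresponding copy of $L'$, and put
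\[
L=\Z^n+\sum_{i=0}^nL^{(i)}.
\]
This is a $C$-stable lattice. Its projection to $V$ is $p^{-s}\Z^n$, and it contains $\Z^n$. This proves (i).

An element of $L^{(j)}$ with no component in $W^{(j)}$ lies in $\Z a_j$. Therefore
\[
L\cap V=\Z^n,\qquad L\cap(V\oplus W^{(i)})=\Z^n+L^{(i)} .
\]
The representations $W^{(i)}$ of $E$ have no irreducible constituent in common. So the element $h$ in (ii) preserves each $W^{(i)}$. It follows that $g$ preserves $\OO_v^n$, and also the projection $\OO_v^n+p^{-s}\OO_va_i$ of the second intersection. Thus $g$ preserves the lines spanned by $a_0,\ldots,a_n$ in $(\OO_v/p^s)^n$, and is scalar modulo $p^s$.
\end{proof}

\section{Removing the level at $p$}

Let $\nn\subset\OO_F$ be an ideal prime to $p$. Define
\begin{align*}
K(s)&=\{g\in\GL_n(\widehat\OO_F)\mid g\equiv1\bmod\nn,\ g\text{ is scalar modulo }p^s\},\\
K'(s)&=\{g\in\GL_n(\widehat\OO_F)\mid g\equiv1\bmod\nn p^s\},\\
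K_N&=\{g\in\GL_N(\widehat\OO_F)\mid g\equiv\mathrm{diag}(1_n,\ast)\bmod\nn\}.
\end{align*}
The group $K_N$ is maximal at all places above $p$.

\begin{thm}\label{LevelGeneral}
There is a $\Lambda$-linear map
\[
\Phi:H^*(X_{K(s)},\Lambda)\to H^*(X_{K_N},\Lambda)^{\oplus N!}
\]
whose kernel is contained in the kernel of restriction to $X_{K'(s)}$, and such that
\[
P_v^{(N)}(X)\,\Phi(x)=\Phi\big(P_v^{(n)}(X)\,x\big)\prod_{i=0}^{k-1}(1-q_v^iX)
\qquad\text{for all }v\nmid p\nn .
\]
\end{thm}

\begin{proof}
Take $C$, $W$ and $L$ from Lemma \ref{Lattice}, let $G=\GL(V\oplus W)$, and let $S$ be the set of places dividing $p\nn$. The centralizer of $E$ is $H=\GL(V)\times\GL_E(W)$. At a place $v\nmid p$, every $E$-stable lattice splits as $l=l_V\oplus l_W$. We may therefore realize $K_N$ as the group of automorphisms of $L\otimes\widehat\Z$ which, modulo $\nn$, are the identity on $L\cap V$ and preserve $L\cap W$. Then $C\subset K_N$. By Lemma \ref{Lattice}, $K'(s)\times1\subset K_N$, and $K_N\cap H(\A_{F,f})$ projects into $K(s)$.

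Fix an embedding $F\hookrightarrow\C$. Complete the standard basis of $V$ by a basis of $W\otimes_F\C$ consisting of eigenvectors of $C$. Let $\T\subset G(\C)$ be the compact diagonal torus in this basis, so that $C\subset\T$. We apply Proposition \ref{Localization} to
\begin{align*}
\Omega&=D\times G(\C)\times G(F_S)/K_{N,S},\\
\Omega_0&=D^E\times H(\C)\times H(F_S)K_{N,S}/K_{N,S},
\end{align*}
with $\T$ acting by right translation on $G(\C)$. The factor $G(\C)$ makes both actions free.

The target of $\varphi$ is the cohomology of a bundle over $X_{K_N}$ with fibre $G(\C)/\T$. This fibre is homotopy equivalent to the flag manifold, and its integral cohomology has a basis of $N!$ monomials in the Chern classes of characters of $\T$. Hecke operators commute with multiplication by these classes. By the Leray--Hirsch theorem, the target is isomorphic to $H^*(X_{K_N},\Lambda)^{\oplus N!}$ as a Hecke module. Projection to the $V$-component defines a map
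\[
\pr:H(F_S)K_{N,S}/K_{N,S}\times\LL^E\to\GL_n(\A_{F,f})/K(s),
\]
and we set $\Phi=\varphi\circ\pr^*$.

First we compute the Hecke action. Fix $v\notin S$ and write $q=q_v$. For an $E$-stable lattice $l_W\subset W_v$, let $d_r$ be the number of $E$-stable subspaces of codimension $r$ in $l_W/\varpi_v$. This does not depend on $l_W$, since $l_W/\varpi_v$ is a semisimple $E$-module with the Brauer character of $W$. Choosing $l_W$ to be $C$-stable, we get from Lemma \ref{Orbits} that
\[
d_r\equiv\qb{k}{r}_q\mod p^m .
\]
As $q^k\equiv1\bmod p^m$, the identity \eqref{Absorb} then gives $q^rd_r\equiv d_r\bmod p^m$. The $E$-stable sublattices of $l_V\oplus l_W$ split as well, so \eqref{Push} yields
\[
T_{v,j}^E\circ\pr^*=\pr^*\circ\sum_{i+r=j}d_r\,T_{v,i}.
\]
For $j=i+r$ we have $j(j-1)/2=i(i-1)/2+r(r-1)/2+ir$, and the factor $q^{ir}$ is absorbed by $d_r$. Hence $P_v^{(N)}(X)$ acts through
\[
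\Big(\sum_i(-1)^iq^{i(i-1)/2}T_{v,i}X^i\Big)\Big(\sum_r(-1)^rq^{r(r-1)/2}\qb{k}{r}_qX^r\Big).
\]
By \eqref{Gauss}, this is the formula in the theorem.

Now we bound the kernel. Let $\T_n\subset\GL_n(\C)$ be the compact diagonal torus. The map $g\mapsto g\oplus1$ defines
\[
\GL_n(\C)\times\GL_n(\A_{F,f})/K'(s)\to H(\C)\times H(F_S)K_{N,S}/K_{N,S}\times\LL^E .
\]
It is equivariant along
\[
\GL_n(F)\times\T_n\times C\to H(F)\times\T,\qquad(\gamma,t,c)\mapsto(\gamma c,tc),
\]
with $C$ acting trivially on the source, because $C$ commutes with $\GL_n$ and lies in $K_N$. The Borel construction of the source is $Y\times BC$, where $Y\to X_{K'(s)}$ is a bundle with fibre $\GL_n(\C)/\T_n$.

Let $x_Y$ be the pullback of $x$ to $Y$. Then $\Phi(x)$ pulls back to $e\cdot(x_Y\times1)$. Each factor $c_1(\chi)$ of $e$ pulls back to $c_1(\chi|_{\T_n})+c_1(\chi|_C)$. So the K\"unneth component of highest degree along $BC$ is $x_Y\times(e|_C)$. If $\Phi(x)=0$, then $x_Y=0$ by Lemma \ref{Kunneth}. By Leray--Hirsch, $x$ then vanishes on $X_{K'(s)}$.
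\end{proof}

\begin{proof}[Proof of Theorem \ref{MainLevel}]
Take $F=\Q$ and $\nn=1$. Then the cohomology of $X_{K_N}$ is that of $\GL_N(\Z)$. The components of $X_{K(s)}$ and $X_{K'(s)}$ are classifying spaces of $\Gamma=\GL_n(\Z)\cap K(s)$ and $\Gamma'=\GL_n(\Z)\cap K'(s)$. The quotient $\Gamma/\Gamma'$ consists of scalars $\lambda$ with $\lambda^n=\pm1$, so its order is prime to $p$. Hence restriction to $X_{K'(s)}$ is injective, and so is $\Phi$.

Modulo $p^m$, the sequence $\ell^i$ has period dividing $(p-1)p^{m-1}$. Therefore $\prod_{i<k}(1-\ell^iX)$ is congruent to the $p^{(m-1)(s-1)}$-th power of a polynomial $Q$ with $Q(0)=1$. For any $b\geq0$, one has $Q^{p^b}\equiv1$ modulo $(p,X^{p^b})$, and so $Q^{p^{b+m-1}}\equiv1$ modulo $(p^m,X^{p^b})$. As $m\geq2$, the product is congruent to $1$ modulo $(p^m,X^{n+1})$ once $s$ is large, uniformly in $\ell$. Now compare the coefficients of $X,\ldots,X^n$ in Theorem \ref{LevelGeneral}.
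\end{proof}

\begin{ex}
We explain the statement about $\tau$ in the introduction. Let $n=2$, let $p$ be odd, and put
\[
\widetilde H^i=\varprojlim_m\varinjlim_sH^i(X_{K(s)},\Z/p^m\Z).
\]
The module $\widetilde H^1$ is $p$-torsion-free, and $\widetilde H^0$ has finite rank. The representation $\mathcal V=\mathrm{Sym}^{10}\Z_p^2\otimes\det^{-5}$ has trivial central character. By the Eichler--Shimura isomorphism, $H^1(X_{K(1)},\mathcal V)$ contains a nontorsion eigenclass with $T_{\ell,1}=\tau(\ell)/\ell^5$. As in \cite{Em}, the map from this group to $\widetilde H^1\otimes\mathcal V$ has finite kernel, because the first cohomology of $\mathfrak{sl}_2$ vanishes on finite-dimensional representations.

So $\widetilde H^1$ contains an eigenvector with these eigenvalues which is not divisible by $p$. Its reduction modulo $p^m$ comes from an eigenclass of order $p^m$ on $X_{K(s)}$, for all large $s$. After applying Theorem \ref{LevelGeneral} as in the preceding proof, some homogeneous coordinate of the image is an eigenclass of order $p^m$ for $\GL_N(\Z)$, with the same eigenvalues of $T_{\ell,1}$.
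\end{ex}

\section{Induction from pure extensions}

Keep the notation of Theorem \ref{MainInd}. Thus $k=p^{m-1}$ from now on, and the assumption on $F$ forces $p$ to be odd.

\begin{lem}\label{Binomial}
If $Q>1$ and $y$ are integers congruent to $1$ modulo $p$, then
\[
y^r\qb{k}{r}_Q\equiv\qb{k}{r}_Q\mod p^m\qquad\text{for }0\leq r\leq k .
\]
\end{lem}

\begin{proof}
We may assume $r>0$. Since $p$ is odd, $\mathrm{ord}_p(Q^r-1)=\mathrm{ord}_p(Q-1)+\mathrm{ord}_p(r)$. By \eqref{Absorb}, the binomial coefficient has valuation at least $m-1-\mathrm{ord}_p(r)$. On the other hand, $y^r-1$ has valuation at least $1+\mathrm{ord}_p(r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainInd}]
Let $V=F[c]/(c^{p^m}-a)$. It contains $F'=F[\alpha]$, where $\alpha=c^k$, and has dimension $k$ over $F'$. Let $G=\PGL_F(V)$, and let $C\subset G(F)$ be generated by multiplication by $c$. Then $C$ is cyclic of order $p^m$, and $E=C[p]$ is generated by $\alpha$. If $g\alpha g^{-1}=\lambda\alpha$ with $\lambda\in F^\times$, then $\lambda^p=1$, and so $\lambda=1$. Hence the centralizer of $E$ in $G(F)$ is $H(F)$, where $H=\GL_{F'}(V)/\mathbb G_m$, regarded as a group over $F$. By the assumption on $\psi^k$, the function
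\[
\theta=\psi\circ{\det}_{F'}
\]
is a character of $H(\A_{F,f})$, trivial on $H(F)$.

Choose $S$ so that $a$ is a unit and $\psi$ is unramified outside $S$. For $v\notin S$, let $K_v$ be the stabilizer of the homothety class of $\OO_v[c]$. A homothety class of lattices is fixed by $E$ if and only if it consists of modules over $\OO_v[\alpha]=\prod_{w\mid v}\OO_w$. So $H(\A^S_{F,f})$ acts transitively on $\LL^E$. Choose $K_S$ torsion-free, normalized by $C$, and so small that $\theta$ is trivial on $K_S\cap H(F_S)$.

Apply Proposition \ref{Localization} with $\T=C$, and with $\Omega$ and $\Omega_0$ as in the proof of Theorem \ref{MainGeneral} (ii). The function $\theta$ is invariant under right translation by $C$ at the places in $S$, because $\det_{F'}(c)$ is a global element which is a unit outside $S$. It therefore defines a class of degree $0$ in the source of $\varphi$. Put
\[
\xi=\varphi(\theta)\in H^*(X_{(K_SC)K^S},\Lambda).
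\]
The diagonal copy of $C$ in $H(F)\times C$ fixes the identity coset, and there $\xi$ restricts to $e\in H^*(BC,\Lambda)$. By Lemma \ref{Kunneth}, $\xi$ generates a free $\Lambda$-module of rank one.

Fix $v\notin S$ and write $q=q_v$. For $w\mid v$, let $f_w$ be the residue degree, so that $q_w=q^{f_w}$, and let $\psi_w=\psi(\varpi_w)$. Counting $\OO_v[\alpha]$-sublattices shows that $\theta$ is an eigenvector of $T_{v,j}^E$. Hence $T_{v,j}\xi=\lambda_j\xi$, with
\[
\lambda_j=\sum_{\sum_wf_wr_w=j}\ \prod_{w\mid v}\qb{k}{r_w}_{q_w}\psi_w^{r_w}.
\]
We have to show that
\[
\sum_j(-1)^jq^{j(j-1)/2}\lambda_jX^j=\prod_{w\mid v}\prod_{i=0}^{k-1}\big(1-\psi_w(q^iX)^{f_w}\big)
\]
in $\Lambda[X]$, since the right side is the characteristic polynomial of $\mathrm{Frob}_v$ on the representation in the theorem. Expand it using \eqref{Gauss}. The term indexed by $(r_w)$ on the left is the corresponding term on the right, multiplied by
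\begin{equation}\label{Ratio}
\prod_wy_w^{r_w^2}\prod_{\{w,w'\}}q^{f_wf_{w'}r_wr_{w'}},\qquad y_w=(-1)^{f_w-1}q^{f_w(f_w-1)/2},
\end{equation}
where the second product is over unordered pairs of distinct places above $v$.

If $q\equiv1\bmod p$, then every $f_w$ is $1$ or $p$. Otherwise, exactly one $w$ has $f_w=1$, and for all the others $f_w$ is the order of $q$ modulo $p$. In both cases there is at most one $w$ with $q_w\not\equiv1\bmod p$, and for this one $y_w=1$. For the other $w$ we have $y_w\equiv1\bmod p$. This is clear if $f_w$ is odd; if $f_w$ is even, use $q^{f_w/2}\equiv-1\bmod p$.

Thus every nontrivial factor in \eqref{Ratio} has the form $y^{r_w}$, with $y\equiv q_w\equiv1\bmod p$. By Lemma \ref{Binomial}, it is absorbed by the binomial coefficient at $w$. This proves the identity.
\end{proof}

\begin{rem}\label{Limit}
To induce a class on $\GL_n/F'$ in this way, one would replace $V$ by $V^n$. The centralizer becomes $\GL_{nk}(F')/F^\times$. We would need a Hecke eigenclass on this group, made from the given class, which is still detected on the $C$-fixed locus. For $n=1$, the determinant provides one. For $n>1$ and $m>1$, there is no surjection to $\PGL_n/F'$ along which to pull back, and we know no substitute. This is where the method stops short of Conjecture \ref{Conj}.
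\end{rem}

\begin{thebibliography}{99}

\bibitem{AHTW} L.~A'Campo, B.~Hevesi, J.~Thorne and D.~Whitmore, \emph{Local-global compatibility of automorphic Galois representations over CM fields at $p$}, arXiv:2607.11763.

\bibitem{Ash92} A.~Ash, \emph{Galois representations attached to mod $p$ cohomology of $\GL(n,\Z)$}, Duke Math. J. 65 (1992), 235--255.

\bibitem{Ash03} A.~Ash, \emph{Smith theory and Hecke operators}, J. Algebra 259 (2003), 43--58.

\bibitem{AGM} A.~Ash, P.~Gunnells and M.~McConnell, \emph{Torsion in the cohomology of congruence subgroups of $\mathrm{SL}(4,\Z)$ and Galois representations}, arXiv:1002.3385.

\bibitem{CE} F.~Calegari and M.~Emerton, \emph{Hecke operators on stable cohomology}, arXiv:1311.5183.

\bibitem{Em} M.~Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. 164 (2006), 1--84.

\bibitem{Feng} T.~Feng, \emph{Modular functoriality in the Local Langlands Correspondence}, arXiv:2312.12542.

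\bibitem{Hev} B.~Hevesi, \emph{Local-global compatibility at $p\neq\ell$ for torsion automorphic forms}, arXiv:2606.31698.

\bibitem{Ill} S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983), 487--501.

\bibitem{NT} J.~Newton and J.~Thorne, \emph{Torsion Galois representations over CM fields and Hecke algebras in the derived category}, arXiv:1511.04913.

\bibitem{Qu} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I}, Ann. of Math. 94 (1971), 549--572.

\bibitem{Ral} S.~Rallis, \emph{Langlands' functoriality and the Weil representation}, Amer. J. Math. 104 (1982), 469--515.

\bibitem{Ri} R.~Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. 57 (1988), 1--35.

\bibitem{Sch} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. 182 (2015), 945--1066.

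\bibitem{TV} D.~Treumann and A.~Venkatesh, \emph{Functoriality, Smith theory, and the Brauer homomorphism}, Ann. of Math. 183 (2016), 177--228.

\end{thebibliography}
\end{document}
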